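\documentclass[12pt,a4paper]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Rr}{\mathrm{R}}
\newcommand{\Lr}{\mathscr{L}}
\newcommand{\dvol}{\frac{\omega^m}{m!}}
\newcommand{\invnu}{\frac{1}{\nu}}
\newcommand{\ddto}{\left.\frac{d}{dt}\right|_{0}}
\newcommand{\Omt}{\widetilde{\Omega}^{\E}}
\newcommand{\mut}{\widetilde{\mu}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ham}{Ham}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\renewcommand{\refname}{Bibliography}

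\title{A short proof of the formal moment map theorem for symplectic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of La Fuente-Gravy's theorem that the trace of the Fedosov star product is a formal moment map on the space $\E$ of symplectic connections. We gather all the data into one invariant $1$-form on the product of $\E$ with the symplectic frame bundle. The Bianchi identity for this $1$-form shows that the formal symplectic form on $\E$ is closed, and Cartan's formula gives the moment map equation.
\end{abstract}

\noindent{\footnotesize{\bf Keywords:} Fedosov star products, Traces, Moment map, Symplectic connections, Frame bundle.\\
{\bf Mathematics Subject Classification (2020):} 53D55, 53D20, 53C05}

\tableofcontents

\section{Introduction}

We simplify the proof of the main result of La Fuente-Gravy \cite{LLFmain}. On a closed symplectic manifold, the space $\E$ of symplectic connections is symplectic, and the Hamiltonian diffeomorphisms act on it with a moment map found by Cahen--Gutt \cite{CG}. Theorems 3.4 and 3.10 of \cite{LLFmain} deform both structures to all orders in a formal parameter, in analogy with the work of Foth--Uribe \cite{FU} on Berezin--Toeplitz operators. The deformed moment map is the trace of the Fedosov star product. The deformed symplectic form is the trace of the curvature $\Rr$ of a formal connection of Andersen--Masulli--Sch\"atz \cite{AMS}. We prove these statements, for the same objects, as Theorems \ref{theor:omega} and \ref{theor:moment}.

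The proof in \cite{LLFmain} quotes Fedosov's formulas for the variation of flat sections and of the trace \cite{FedTrace}, and the Gutt--Rawnsley formula for the Lie derivative on the Weyl bundle \cite{GRnat}. It checks by separate computations that the values of $\Rr$ are flat sections and that $\Rr$ satisfies a Bianchi identity. The moment map equation then rests on an explicit expression for the flat section with a given symbol, which is verified term by term. The sequels \cite{LLFdiff,LLFscal} follow the same scheme, and we know of no other proof.

Our approach is to work on $\E\times P$, where $P$ is the symplectic frame bundle. There the Fedosov connections and the formal connection are the two components of one $1$-form $\Theta$, with values in a fixed Weyl algebra. This form is invariant and has curvature $\Rr-\omega$. Let $\DD$ be its covariant derivative, and let $Z_H$ generate the action of a Hamiltonian $H$. The Bianchi identity and Cartan's formula read
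$$\DD\Rr=0\qquad\textrm{and}\qquad \DD\big(\Theta(Z_H)-H\big)=-\imath(Z_H)\Rr .$$
The trace turns $\DD$ into $d$. It therefore turns these two identities into the closedness of the deformed form and the moment map equation.

The tools are classical. Universal connections over a space of connections appear in Atiyah--Singer \cite{AS}. The passage from an invariant connection to a moment map is equivariant Chern--Weil theory \cite[Section 7.1]{BGV}, \cite{AB}, applied to infinite dimensional moment maps by Ferreiro P\'erez \cite{FP} and Dervan--Hallam \cite{DH}. Reading a Fedosov connection as a Lie algebra valued form is usual in algebraic index theory \cite{NT,FFS}. Lemmas \ref{lemma:solve} and \ref{lemma:trace} and the ideas of their proofs go back to Fedosov \cite{Fed94,FedBook,FedTrace}, see also \cite{FL}. Our contribution is to use the form $\Theta$ in place of the computations of \cite{LLFmain}.

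We quote only three results, all of which are needed to state the theorem: Fedosov's construction of the star product, the existence of the normalised trace, and the Cahen--Gutt theorem. The last one serves only to recognise the term of order zero.

\section{Fedosov connections on the frame bundle}

\subsection{Definitions}

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2m$. Our conventions are $\Lambda^{ij}\omega_{jk}=\delta^i_k$ and $\imath(X_H)\omega=dH$. We write $C_0^\infty(M)$ for the functions with zero mean.

The torsion-free connections preserving $\omega$ form an affine Fr\'echet space $\E$. Its tangent vectors are the $\mathrm{End}(TM)$-valued $1$-forms $A$ for which $\underline{A}:=\omega(\cdot,A(\cdot)\cdot)$ is totally symmetric. We treat them as constant vector fields and put $d_Af:=\ddto f(\nabla+tA)$. The symplectic form of $\E$ is
$$\Omega^{\E}(A,B):=\int_M\langle A,B\rangle\dvol,\qquad \langle A,B\rangle:=\Lambda^{i_1j_1}\Lambda^{i_2j_2}\Lambda^{i_3j_3}\underline{A}_{i_1i_2i_3}\underline{B}_{j_1j_2j_3}.$$
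A symplectic diffeomorphism $\varphi$ acts on $\E$ by push-forward, $\nabla\mapsto\varphi\cdot\nabla$. The flow of $X_H$ thus induces the flow of $-\xi_H$, where $\xi_H(\nabla):=\Lr_{X_H}\nabla$.

Let $R$ be the curvature of $\nabla$ and $\Ric(X,Y):=\tr(V\mapsto R(V,X)Y)$. Raising indices with $\Lambda$, set
$$\mu(\nabla):=(\nabla^2_{pq}\Ric)^{pq}+\frac14R_{pqrs}R^{pqrs}-\frac12\Ric_{pq}\Ric^{pq}.$$
The Cahen--Gutt theorem \cite{CG}, see also \cite[Section 2]{LLFclosed}, states that
\begin{equation}\label{eq:CG}
d_A\int_MH\mu\,\dvol=\Omega^{\E}(\xi_H,A)\qquad\textrm{for }H\in C^\infty(M).
\end{equation}
For constant $H$ both sides vanish, the integral of $\mu$ being a characteristic number.

An \emph{equivalence} of star products is an algebra isomorphism of the form $\mathrm{Id}+\sum_{k\geq1}\nu^kT_k$, with differential operators $T_k$. On a Darboux ball $U$, any star product $*$ admits an equivalence $\Phi$ to the Moyal product. There is a unique trace $\tr^*:C^\infty(M)[[\nu]]\to\R[\nu^{-1},\nu]]$, called the \emph{normalised trace}, such that
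\begin{equation}\label{eq:normalised}
\tr^*(F)=\frac{1}{(2\pi\nu)^m}\int_U\Phi(F)\dvol
\end{equation}
for every such pair $(U,\Phi)$ and every $F$ compactly supported in $U$. It has the form $(2\pi\nu)^{-m}\int_MF\rho\,\dvol$ with $\rho\in1+\nu C^\infty(M)[[\nu]]$. See \cite{FedBook,NT}, or \cite[Sections 3 and 4]{GRtr} for an elementary proof.

Let $T$ be an isomorphism from $*$ to $*'$ which is either an equivalence or the pull-back by a symplectic diffeomorphism. It matches the pairs $(U,\Phi)$ of the two products. So \eqref{eq:normalised} and a partition of unity give
\begin{equation}\label{eq:trinv}
\tr^{*'}(TF)=\tr^*(F).
\end{equation}

\subsection{Fedosov star products}

The Weyl algebra of the standard symplectic space $(\R^{2m},\omega_0)$ is $\WW:=\R[[y^1,\ldots,y^{2m},\nu]]$ with the product
$$a\circ b:=\left.\exp\left(\frac{\nu}{2}\Lambda^{ij}\partial_{y^i}\partial_{z^j}\right)a(y)b(z)\right|_{z=y}.$$
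By \emph{degree} we mean the grading with $\deg y^i=1$ and $\deg\nu=2$. We put $\sigma a:=a|_{y=0}$. Commutators of forms are graded.

Let $P\to M$ be the bundle of symplectic frames and $\W:=P\times_{\mathrm{Sp}(2m,\R)}\WW$. We identify $\W$-valued forms on $M$ with horizontal equivariant $\WW$-valued forms on $P$, and we omit pull-backs by projections. Set $\delta:=dx^k\wedge\partial_{y^k}$. On $q$-forms homogeneous of order $p$ in $y$, set $\delta^{-1}:=\frac{1}{p+q}y^k\imath(\partial_{x^k})$, with $\delta^{-1}:=0$ if $p=q=0$. Then $\delta\delta^{-1}+\delta^{-1}\delta$ equals $\mathrm{Id}-\sigma$ on sections and $\mathrm{Id}$ on $q$-forms with $q>0$.

A connection $\nabla\in\E$ induces a covariant exterior derivative $\partial$ on $\W$. Write $\overline{R}$ for the $2$-form $\frac12\omega(y,R(\cdot,\cdot)y)$. By Fedosov \cite{Fed94}, exactly one $\W$-valued $1$-form $r$ of degree at least $3$ satisfies
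\begin{equation}\label{eq:r}
\overline{R}+\partial r-\delta r+\invnu r\circ r=0,\qquad\delta^{-1}r=0.
\end{equation}
It is computed by the local recursion $r=\delta^{-1}(\overline{R}+\partial r+\invnu r\circ r)$, and the derivation $D:=\partial-\delta+\invnu[r,\cdot]$ has square zero.

\begin{lemma}[Fedosov]\label{lemma:solve}
Let $F\in C^\infty(M)[[\nu]]$ and let $b$ be a $\W$-valued $1$-form with $Db=0$. Exactly one $a\in\Gamma\W$ satisfies $Da=b$ and $\sigma a=F$. It is determined by
\begin{equation}\label{eq:solve}
a=F-\delta^{-1}b+\delta^{-1}(D+\delta)a.
\end{equation}
\end{lemma}

\begin{proof}
As $\delta^{-1}(D+\delta)$ raises the degree, \eqref{eq:solve} has a unique solution. Put $e:=Da-b$, so that $De=0$. Since $\delta^{-1}\delta a=a-\sigma a$, Equation \eqref{eq:solve} is equivalent to $\sigma a=F$ and $\delta^{-1}e=0$. The second condition gives $e=\delta^{-1}\delta e=\delta^{-1}(D+\delta)e$, so it is equivalent to $e=0$.
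\end{proof}

For $b=0$ the solution is the flat section $QF$, and the \emph{Fedosov star product} is
$$F*_\nabla G:=\sigma(QF\circ QG).$$
We write $r^\nabla$, $D^\nabla$ and $\rho^\nabla$ when the connection has to be specified.

We now lift $D$ to $P$. For $v\in\R^{2m}$ and $S\in\mathfrak{sp}(2m,\R)$, put $\ell_v:=\omega_0(y,v)$ and $q_S:=\frac12\omega_0(y,Sy)$. The definition of $\circ$ gives
$$\invnu[\ell_v,\cdot]=-v^k\partial_{y^k},\qquad\invnu[q_S,\cdot]=-(Sy)^k\partial_{y^k}.$$
The second operator is the action of $S$ on $\WW$. In particular,
$$\invnu[\ell_v,\ell_w]=-\omega_0(v,w),\qquad\invnu[q_S,\ell_v]=\ell_{Sv},\qquad\invnu[q_S,q_{S'}]=q_{[S,S']}.$$
Let $\theta$ be the solder form of $P$ and $\eta$ the connection form of $\nabla$. Consider the equivariant $\WW$-valued $1$-form on $P$
$$\gamma=\gamma^\nabla:=\ell_\theta+q_\eta+r.$$
By the above relations, $D=d+\invnu[\gamma,\cdot]$ and
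\begin{equation}\label{eq:MC}
d\gamma+\invnu\gamma\circ\gamma=-\omega+\ell_{d\theta+\eta\wedge\theta}+\Big(\overline{R}+\partial r-\delta r+\invnu r\circ r\Big)=-\omega.
\end{equation}
The last equality uses \eqref{eq:r} and the vanishing of the torsion $d\theta+\eta\wedge\theta$.

\subsection{An invariant $1$-form on $\E\times P$}

The variation
\begin{equation}\label{eq:dAgamma}
d_A\gamma=\frac12\underline{A}_{ijk}y^iy^jdx^k+d_Ar
\end{equation}
is a $\W$-valued $1$-form on $M$. Differentiating \eqref{eq:MC} gives $D(d_A\gamma)=0$, so Lemma \ref{lemma:solve} applies to it.

\begin{defi}\label{def:Theta}
Let $\alpha$ be the $\Gamma\W$-valued $1$-form on $\E$ determined by
\begin{equation}\label{eq:alpha}
D^\nabla\alpha_\nabla(A)=d_A\gamma,\qquad\sigma\alpha_\nabla(A)=0,
\end{equation}
and let
$$\Rr(A,B):=d_A\alpha(B)-d_B\alpha(A)+\invnu[\alpha(A),\alpha(B)].$$
Let $\Theta:=\alpha+\gamma$ be the $\WW$-valued $1$-form on $\E\times P$ given by
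$$\Theta_{(\nabla,p)}(A,Y):=\alpha_\nabla(A)(p)+\gamma^\nabla_p(Y).$$
\end{defi}

The forms $\alpha$ and $\Rr$ are those of \cite[Definition 2.7 and Theorem 3.1]{LLFmain}. Here and below, a $\Gamma\W$-valued form on $\E$ is also read as a $\WW$-valued form on $\E\times P$ that vanishes on vectors tangent to $P$.

By the recursions for $r$ and $\alpha$, each homogeneous component of $\Theta$ is polynomial in finite jets of $\nabla$ and $A$. Thus $\Theta$ is smooth, and the usual calculus of differential forms applies \cite[Section 33]{KM}.

\begin{prop}\label{prop:Theta}
The form $\Theta$ has the following properties.
\begin{enumerate}
\item[(i)] $\sigma\Theta=0$.
\item[(ii)] It is invariant under $(\nabla,p)\mapsto(\varphi\cdot\nabla,\varphi_*p)$ for every symplectic diffeomorphism $\varphi$.
\item[(iii)] Its curvature is $d\Theta+\invnu\Theta\circ\Theta=\Rr-\omega$.
\end{enumerate}
\end{prop}

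\begin{proof}
(i) The part of $\delta^{-1}r=0$ that is linear in $y$ says $\sigma r=0$. Hence $\sigma\gamma=0$, while $\sigma\alpha=0$ by definition.

(ii) The lift of $\varphi$ to $P$ preserves $\theta$ and pulls the connection form of $\varphi\cdot\nabla$ back to that of $\nabla$. By uniqueness in \eqref{eq:r}, it pulls $\gamma^{\varphi\cdot\nabla}$ back to $\gamma^\nabla$. By uniqueness in \eqref{eq:alpha}, it then pulls $\alpha_{\varphi\cdot\nabla}(\varphi_*A)$ back to $\alpha_\nabla(A)$.

(iii) On two vectors tangent to $P$ this is \eqref{eq:MC}. On two vectors tangent to $\E$ it is the definition of $\Rr$. On a mixed pair $A,Y$, the left-hand side is $(d_A\gamma-D\alpha(A))(Y)=0$.
\end{proof}

\section{Curvature, trace and the formal moment map}

\subsection{The curvature of the formal connection}

Put $\DD:=d+\invnu[\Theta,\cdot]$ on $\WW$-valued forms on $\E\times P$. For a $\Gamma\W$-valued $k$-form $u$ on $\E$ and $Y$ tangent to $P$, the formula for the exterior derivative gives
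\begin{align}
(\DD u)(Y,A_1,\ldots,A_k)&=\imath(Y)D\big(u(A_1,\ldots,A_k)\big),\label{eq:DP}\\
(\DD u)(A_0,\ldots,A_k)&=\sum_{i=0}^k(-1)^i\,\DD_{A_i}\big(u(A_0,\ldots,\widehat{A_i},\ldots,A_k)\big),\label{eq:DE}
\end{align}
where $\DD_A:=d_A+\invnu[\alpha(A),\cdot]$. The operator $\DD_A$ is a derivation of $\circ$, and by \eqref{eq:alpha}
\begin{equation}\label{eq:commute}
\DD_AD-D\,\DD_A=\invnu[d_A\gamma-D\alpha(A),\cdot]=0.
\end{equation}
The \emph{formal connection} of \cite{AMS,LLFmain} acts on smooth maps $F:\E\to C^\infty(M)[[\nu]]$ by
$$\D_AF:=\sigma(\DD_AQF)=d_AF+\invnu\sigma[\alpha(A),QF].$$

\begin{theorem}[\cite{AMS}, {\cite[Theorems 2.9 and 3.1]{LLFmain}}]\label{theor:curvature}
The connection $\D$ satisfies the Leibniz rule for the products $*_\nabla$, and its curvature is $F\mapsto\invnu\sigma[\Rr(A,B),QF]$. The section $\Rr(A,B)$ is flat, and
\begin{equation}\label{eq:leading}
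\sigma\Rr(A,B)=\frac{\nu^2}{24}\langle A,B\rangle+O(\nu^3).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:commute}, $\DD_A$ preserves flat sections, so $Q\D_A=\DD_AQ$. The first two claims follow, since $\DD_A$ is a derivation and $[\DD_A,\DD_B]=\invnu[\Rr(A,B),\cdot]$.

The Bianchi identity for $\Theta$ is $\DD(\Rr-\omega)=0$. As $\omega$ is closed and central, it reduces to
\begin{equation}\label{eq:Bianchi}
\DD\Rr=0.
\end{equation}
In particular $\Rr(A,B)$ is flat, by \eqref{eq:DP}.

By \eqref{eq:solve} and \eqref{eq:dAgamma}, $\alpha(A)=-\frac16\underline{A}_{ijk}y^iy^jy^k$ up to terms of degree at least $4$. Since $\sigma\alpha=0$, we get
$$\sigma\Rr(A,B)=\invnu\sigma[\alpha(A),\alpha(B)]=\frac{2}{\nu}\,\frac{1}{3!}\left(\frac{\nu}{2}\right)^3\langle A,B\rangle+O(\nu^3),$$
the remainder being free of $y$ and of degree at least $5$.
\end{proof}

\subsection{The formal symplectic form}

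For $\nabla\in\E$ and $a\in\Gamma\W$, set
$$\Tr_\nabla(a):=24(2\pi)^m\nu^{m-2}\tr^{*_\nabla}(\sigma a)=\frac{24}{\nu^2}\int_M(\sigma a)\rho^\nabla\dvol.$$
Applied at each point of $\E$, this sends a $\Gamma\W$-valued form $u$ on $\E$ to an $\R[\nu^{-1},\nu]]$-valued form $\Tr u$.

\begin{theorem}[{\cite[Theorem 3.4]{LLFmain}}]\label{theor:omega}
The $2$-form $\Omt:=\Tr\Rr$ is a formal symplectic deformation of $\Omega^{\E}$: it is closed and $\Omt=\Omega^{\E}+O(\nu)$. It is invariant under all symplectic diffeomorphisms, hence under $\ham(M,\omega)$.
\end{theorem}

\noindent One lemma is needed, and it will also serve for the moment map.

\begin{lemma}\label{lemma:trace}
Let $u$ and $w$ be smooth $\Gamma\W$-valued forms on $\E$ such that $\DD u=w$ on $\E\times P$. Then $d\Tr u=\Tr w$.
\end{lemma}

\begin{proof}
Since $w$ vanishes on vectors tangent to $P$, the values of $u$ are flat sections by \eqref{eq:DP}. By \eqref{eq:DE}, it is then enough to prove
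\begin{equation}\label{eq:variation}
d_A\Tr(a)=\Tr(\DD_Aa)
\end{equation}
for smooth maps $a:\E\to\Gamma\W$ with $D^\nabla a(\nabla)=0$ for all $\nabla$.

Let an index $t$ denote evaluation at $\nabla+tA$. As $\alpha_t(A)$ has degree at least $3$, the operator $\invnu[\alpha_t(A),\cdot]$ raises the degree. So the parallel transport equation for $\W$-valued forms,
$$\frac{d}{dt}b_t+\invnu[\alpha_t(A),b_t]=0,$$
has a unique solution $b_t=V_tb_0$, found by integrating one degree at a time. The operator $V_t$ acts fibrewise, and it is invertible because $V_t-\mathrm{Id}$ raises the degree.

A product of solutions is a solution. By \eqref{eq:commute}, $D_tb_t$ is a solution whenever $b_t$ is. Uniqueness therefore shows that $V_t$ is multiplicative and that $D_tV_t=V_tD_0$. Hence $T_t:=\sigma V_tQ_0$ is an isomorphism from $*_0$ to $*_t$. Its coefficients are differential operators, and $T_t-\mathrm{Id}=\sigma(V_t-\mathrm{Id})Q_0$ raises the degree, so is divisible by $\nu$. Thus $T_t$ is an equivalence.

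The section $V_t^{-1}a_t$ is $D_0$-flat, so $T_t$ sends $\sigma(V_t^{-1}a_t)$ to $\sigma a_t$. By \eqref{eq:trinv},
$$\Tr_t(a_t)=\Tr_0(V_t^{-1}a_t).$$
The derivative at $t=0$ is \eqref{eq:variation}. Note also that $\tr^{*_{\nabla+A}}(F)=\tr^{*_\nabla}(T_1^{-1}F)$, and that each coefficient of $T_1^{-1}$ is polynomial in a finite jet of $A$. So $\Tr u$ is indeed a smooth form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theor:omega}]
Lemma \ref{lemma:trace} applied to \eqref{eq:Bianchi} gives $d\Omt=0$. The leading term comes from \eqref{eq:leading} and $\rho^\nabla=1+O(\nu)$.

By Proposition \ref{prop:Theta}(ii), $\varphi^*$ intertwines $D^{\varphi\cdot\nabla}$ and $D^\nabla$, so it is an isomorphism from $*_{\varphi\cdot\nabla}$ to $*_\nabla$. By \eqref{eq:trinv},
\begin{equation}\label{eq:Trnatural}
\Tr_{\varphi\cdot\nabla}(a)=\Tr_\nabla(\varphi^*a).
\end{equation}
The same proposition gives $\varphi^*\Rr_{\varphi\cdot\nabla}(\varphi_*A,\varphi_*B)=\Rr_\nabla(A,B)$. Hence $\Omt$ is invariant.
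\end{proof}

\subsection{The formal moment map}

\begin{theorem}[{\cite[Theorem 3.10]{LLFmain}}]\label{theor:moment}
Set
$$\mut(\nabla)(H):=-\Tr_\nabla(H)=-24(2\pi)^m\nu^{m-2}\tr^{*_\nabla}(H).$$
For all $\nabla\in\E$, $A\in T_\nabla\E$, $H\in C^\infty(M)$ and $\varphi\in\ham(M,\omega)$,
\begin{align}
\ddto\mut(\nabla+tA)(H)&=\Omt_\nabla(\Lr_{X_H}\nabla,A),\label{eq:moment}\\
\mut(\varphi\cdot\nabla)(H)&=\mut(\nabla)(\varphi^*H).\label{eq:equivariance}
\end{align}
If $H\in C_0^\infty(M)$, then $\mut(\nabla)(H)\in\R[[\nu]]$ and
\begin{equation}\label{eq:deform}
\mut(\nabla)(H)=\int_MH\mu(\nabla)\dvol+O(\nu).
\end{equation}
Thus $\mut$ is an equivariant formal moment map on $(\E,\Omt)$ which deforms that of Cahen--Gutt.
\end{theorem}

\begin{proof}
The flow of $X_H$ acts on $\E\times P$ with generator $Z_H=(-\xi_H,\widehat{X}_H)$, where $\widehat{X}_H$ is the natural lift of $X_H$ to $P$. By Proposition \ref{prop:Theta}(ii), (iii) and Cartan's formula,
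\begin{align*}
0=\Lr_{Z_H}\Theta&=d\big(\Theta(Z_H)\big)+\imath(Z_H)\Big(\Rr-\omega-\invnu\Theta\circ\Theta\Big)\\
&=\DD\big(\Theta(Z_H)\big)-\imath(\xi_H)\Rr-dH.
\end{align*}
Since $H$ is central, $dH=\DD H$. So $u_H:=\Theta(Z_H)-H$ satisfies
\begin{equation}\label{eq:Cartan}
\DD u_H=\imath(\xi_H)\Rr.
\end{equation}
Under $\mathrm{Sp}(2m,\R)$, the form $\Theta$ is equivariant and $Z_H$ is invariant, so $u_H$ is a $\Gamma\W$-valued function on $\E$. By Proposition \ref{prop:Theta}(i), $\sigma u_H=-H$, whence $\Tr u_H=\mut(\cdot)(H)$. Lemma \ref{lemma:trace} applied to \eqref{eq:Cartan} now gives \eqref{eq:moment}. Equation \eqref{eq:equivariance} is the case $a=H$ of \eqref{eq:Trnatural}.

It remains to find the leading term. By \eqref{eq:CG}, \eqref{eq:moment} and Theorem \ref{theor:omega},
$$d_A\int_MH\Big(\rho^\nabla+\frac{\nu^2}{24}\mu(\nabla)\Big)\dvol=\frac{\nu^2}{24}\big(\Omega^{\E}-\Omt\big)(\xi_H,A)=O(\nu^3)$$
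for all $H$ and $A$. So, modulo $\nu^3$, the function $\rho^\nabla+\frac{\nu^2}{24}\mu(\nabla)$ does not depend on $\nabla$.

To evaluate it at a point $x$, use a cut-off function to choose $\nabla\in\E$ equal to the trivial connection on a Darboux ball around $x$. On this ball $\mu(\nabla)=0$ and $r=0$, the section $QF$ is the Taylor series of $F$, and $*_\nabla$ is the Moyal product. Taking $\Phi=\mathrm{Id}$ in \eqref{eq:normalised} gives $\rho^\nabla=1$ there. Therefore, for every $\nabla\in\E$,
\begin{equation}\label{eq:density}
\rho^\nabla=1-\frac{\nu^2}{24}\mu(\nabla)+O(\nu^3).
\end{equation}
If $H$ has zero mean, the constant $1$ does not contribute to $\mut(\nabla)(H)$, and \eqref{eq:deform} follows.
\end{proof}

\subsection{Discussion}

\begin{enumerate}
\item The main computations of \cite{LLFmain} are components of \eqref{eq:Bianchi} and \eqref{eq:Cartan}. The two components of \eqref{eq:Bianchi} are the flatness of $\Rr(A,B)$ and \cite[Lemma 3.5]{LLFmain}. The component of \eqref{eq:Cartan} along $P$ says that $u_H$ is flat, that is,
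$$QH=H-\gamma(\widehat{X}_H)+\alpha(\xi_H).$$
Expanding $\gamma$ turns this into the explicit formula of \cite[Lemma 3.14]{LLFmain}, which we never had to write out. The Lie derivative formula of \cite{GRnat} is not needed because on $P$ the Weyl bundle is trivial and the ordinary Cartan formula applies.

\item The moment map equation determines $\mut$ only up to a term independent of $\nabla$. The evaluation at a locally trivial connection fixes this term up to order zero, and rules out negative powers of $\nu$ on $C^\infty_0(M)$. It also recovers the known expansion \eqref{eq:density} of the trace density \cite{FedTrace,LLFclosed} without computing any coefficient of $*_\nabla$ for a curved connection.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AMS} J.E. Andersen, P. Masulli, F. Sch\"atz, Formal connections for families of star products, \emph{Comm. Math. Phys.} {\bf 342} (2016), 739--768.

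\bibitem{AB} M.F. Atiyah, R. Bott, The moment map and equivariant cohomology, \emph{Topology} {\bf 23} (1984), 1--28.

\bibitem{AS} M.F. Atiyah, I.M. Singer, Dirac operators coupled to vector potentials, \emph{Proc. Nat. Acad. Sci. USA} {\bf 81} (1984), 2597--2600.

\bibitem{BGV} N. Berline, E. Getzler, M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{CG} M. Cahen, S. Gutt, Moment map for the space of symplectic connections, in \emph{Liber Amicorum Richard Delanghe}, Academia Press, Gent, 2005, 27--36.

\bibitem{DH} R. Dervan, M. Hallam, The universal structure of moment maps in complex geometry, \emph{J. \'Ec. polytech. Math.} {\bf 13} (2026), 399--436.

\bibitem{Fed94} B.V. Fedosov, A simple geometrical construction of deformation quantization, \emph{J. Differential Geom.} {\bf 40} (1994), 213--238.

\bibitem{FedBook} B.V. Fedosov, \emph{Deformation quantization and index theory}, Akademie Verlag, 1996.

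\bibitem{FedTrace} B.V. Fedosov, On the trace density in deformation quantization, in \emph{Deformation quantization (Strasbourg, 2001)}, de Gruyter, 2002, 67--83.

\bibitem{FFS} B. Feigin, G. Felder, B. Shoikhet, Hochschild cohomology of the Weyl algebra and traces in deformation quantization, \emph{Duke Math. J.} {\bf 127} (2005), 487--517.

\bibitem{FP} R. Ferreiro P\'erez, Equivariant characteristic forms in the bundle of connections, \emph{J. Geom. Phys.} {\bf 54} (2005), 197--212.

\bibitem{FU} T. Foth, A. Uribe, The manifold of compatible almost complex structures and geometric quantization, \emph{Comm. Math. Phys.} {\bf 274} (2007), 357--379.

\bibitem{FL} A. Futaki, L. La Fuente-Gravy, Quantum moment map and obstructions to the existence of closed Fedosov star products, arXiv:2007.02543.

\bibitem{GRtr} S. Gutt, J. Rawnsley, Traces for star products on symplectic manifolds, \emph{J. Geom. Phys.} {\bf 42} (2002), 12--18.

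\bibitem{GRnat} S. Gutt, J. Rawnsley, Natural star products on symplectic manifolds and quantum moment maps, \emph{Lett. Math. Phys.} {\bf 66} (2003), 123--139.

\bibitem{KM} A. Kriegl, P.W. Michor, \emph{The convenient setting of global analysis}, Amer. Math. Soc., 1997.

\bibitem{LLFclosed} L. La Fuente-Gravy, Infinite dimensional moment map geometry and closed Fedosov's star products, \emph{Ann. Global Anal. Geom.} {\bf 49} (2016), 1--22.

\bibitem{LLFmain} L. La Fuente-Gravy, The formal moment map geometry of the space of symplectic connections, arXiv:2106.13608.

\bibitem{LLFdiff} L. La Fuente-Gravy, A formal moment map on $\mathrm{Diff}_0(M)$, arXiv:2203.12287.

\bibitem{LLFscal} L. La Fuente-Gravy, The scalar curvature in formal deformation quantization. I, arXiv:2211.04559.

\bibitem{NT} R. Nest, B. Tsygan, Algebraic index theorem, \emph{Comm. Math. Phys.} {\bf 172} (1995), 223--262.

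\end{thebibliography}

\end{document}
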